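\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\large\bf FIVE-LIST-COLORING IN A DISK.\\
A SHARP DENSITY BOUND FOR CRITICAL GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a plane graph with outer cycle $C$ of length at least five. We prove that $C$ is
contained in a subgraph $H$ on at most $3|C|-9$ vertices such that, for any lists of size at
least five, every list coloring of $H$ extends to $G$. The constant $3$ is optimal for this
statement. Postle and Thomas obtained $19|C|$ vertices under the weaker requirement that every
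coloring of $C$ that extends to $H$ extends to $G$; for that requirement we place the optimal
constant between $5/2$ and $3$. We also determine the best form of the density inequality
behind their theorem: a $C$-critical graph with $v\ge1$ vertices not in $C$ has at least
$(7v+3)/2$ edges not in $C$, with equality for arbitrarily large $v$.
\end{abstract}

\section{Introduction}

We work with finite simple graphs and proper colorings. A \emph{list assignment} $L$ for a graph
gives each vertex $v$ a set $L(v)$ of colors, and an \emph{$L$-coloring} takes the color of each
vertex from its list. If every list has at least five colors, then $L$ is a
\emph{$5$-list-assignment}. The length of a cycle $C$ is denoted by $|C|$. Our main result is as
follows.

\begin{theorem}\label{Main}
Let $G$ be a plane graph with outer cycle $C$, where $|C|\ge5$. Then $G$ has an induced subgraph
$H$ with $C\subseteq H$ and $|V(H)|\le3|C|-9$ such that, for every $5$-list-assignment $L$ for
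$G$, every $L$-coloring of $H$ extends to an $L$-coloring of $G$.
\end{theorem}

\begin{corollary}\label{Minimal}
Let $G$ and $C$ be as above and let $L$ be a $5$-list-assignment for $G$. Among the subgraphs
$H\supseteq C$ to which the same $L$-colorings of $C$ extend as to $G$, every minimal one has at
most $3|C|-9$ vertices.
\end{corollary}

Cycles of length three and four are covered by Lemma~\ref{Short} below.
Corollary~\ref{Minimal} with the bound $19|C|$ is the main theorem of Postle and
Thomas~\cite{PT}. It was preceded by bounds of $5^{|C|^3}$ by Thomassen~\cite{ThoCrit} and
$O(|C|^3)$ by Yerger~\cite{Yer} for ordinary coloring, and by a quadratic bound of Dvo\v r\'ak,
Lidick\'y, Mohar and Postle~\cite{DLMP} for list coloring. Postle and Smith-Roberge~\cite{PS}
later proved the bound $51|C|$ in the more general setting of correspondence coloring.

A graph $G\ne C$ is \emph{$C$-critical} with respect to $L$ if for every proper subgraph
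$G'\supseteq C$ some $L$-coloring of $C$ extends to $G'$ but not to $G$. The bound of~\cite{PT}
comes from an inequality, equivalent to \cite[Theorem~6.1]{PT}, which says that a $C$-critical
plane graph with $v$ vertices inside $C$ has at least $(3+\frac1{18})v+1$ edges inside $C$. We
find the exact coefficient.

\begin{theorem}\label{Density}
Let $G$ be a plane graph with outer cycle $C$ that is $C$-critical with respect to a
$5$-list-assignment. If $v:=|V(G)\setminus V(C)|\ge1$, then
$$|E(G)\setminus E(C)|\ge\frac{7v+3}{2}.$$
\end{theorem}

The next theorem shows that the constant $3$ in Theorem~\ref{Main} and both constants in
Theorem~\ref{Density} are optimal, and that Corollary~\ref{Minimal} is not far from optimal.

\begin{theorem}\label{Lower}
For each of the following statements there are plane graphs $G$ with arbitrarily long outer
cycle $C$, and $5$-list-assignments $L$, for which it holds.
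\begin{enumerate}
\item[{\rm(1)}] $G$ is $C$-critical and equality holds in Theorem~\ref{Density}.
\item[{\rm(2)}] If $C\subseteq H\subseteq G$ and every $L$-coloring of $H$ extends to $G$, then
$|V(H)|\ge3|C|-5\log_2|C|$.
\item[{\rm(3)}] If $C\subseteq H\subseteq G$ and the same $L$-colorings of $C$ extend to $H$ as
to $G$, then $|V(H)|\ge\frac52|C|-6$.
\end{enumerate}
\end{theorem}

We do not determine the optimal constant in Corollary~\ref{Minimal} itself; we know of no
example that beats $5/2$. Our proof also does not cover correspondence coloring, because it
gives the same color to nonadjacent vertices.

Bounds of this kind are the input to the theory of hyperbolic families~\cite{PTHyp}. Ours shows
that the embedded graphs that are critical for $5$-list-coloring have Cheeger constant $2$; see
Corollary~\ref{Cheeger}.

All the upper bounds follow from Theorem~\ref{Potential}, a sparsity condition for coloring a
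plane graph whose short lists lie on the outer face. Its proof has two parts. The first uses the
potential method of Kostochka and Yancey~\cite{KY}, with a potential that depends on the list
sizes as in Bradshaw, Choi, Kostochka and Xu~\cite{BCKX}, to show that in a minimum
counterexample the lists around a list of size two are nested. Similar containments appear in
\cite[Section~5]{PT}, where the proof ends with a reduction of bounded size. Our second part
instead uses them to color an arbitrarily long segment of the outer cycle so that each vertex
behind the segment loses at most two colors. Thomassen's theorem~\cite{Tho} then colors those
vertices, however many there are. Partial colorings with this purpose have been used before, for
instance by Nevin~\cite{Nev} for outer lists of size three; here the segment may contain any
number of lists of size two.

In Section~\ref{sec:canvas} we define the potential and state Theorem~\ref{Potential}, which is
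proved in Section~\ref{sec:proof}. The upper bounds are deduced in Section~\ref{sec:conseq}, and
Theorem~\ref{Lower} is proved in Section~\ref{sec:lower}.

\section{Canvases and Potential}\label{sec:canvas}

A vertex of a plane graph is \emph{outer} if it is incident with the unbounded face, and
\emph{internal} otherwise. For disjoint sets $X,Y$ of vertices, $e(X)$ is the number of edges
with both ends in $X$, and $e(X,Y)$ is the number of edges between $X$ and $Y$. The only coloring
theorem we use is that of Thomassen~\cite{Tho}, in the following form (see
\cite[Theorem~2.1]{PT}).

\begin{theorem}[Thomassen]\label{Thom}
Let $G$ be a plane graph and let $S$ be a vertex or an edge on the boundary of its outer face.
Let $L$ give at least five colors to each internal vertex and at least three colors to each outer
vertex not in $S$. Then every $L$-coloring of $S$ extends to an $L$-coloring of $G$.
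\end{theorem}

It has the following well-known consequence.

\begin{lemma}\label{Short}
Let $K$ be a cycle of length at most four in a plane graph $G$, and let $W$ be the set of
vertices drawn inside $K$. If $|L(w)|\ge5$ for all $w\in W$, then every $L$-coloring of
$G\setminus W$ extends to $G$.
\end{lemma}

\begin{proof}
Let $ab$ be an edge of $K$. Remove the colors of the other vertices of $K$ from the lists of
their neighbors in $W$, and apply Theorem~\ref{Thom} to $G[W\cup\{a,b\}]$.
\end{proof}

We borrow the word ``canvas'' from~\cite{PT}, but use it for what remains after the precolored
vertices have been deleted.

\begin{definition}
A \emph{canvas} is a pair $(G,L)$, where $G$ is a plane graph and $L$ is a list assignment with
$|L(v)|\le5$ for every vertex and $|L(v)|=5$ for every internal vertex. Lists of outer vertices
may be empty. The \emph{potential} of a set $X\subseteq V(G)$ is
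$$\rho(X):=\sum_{v\in X}\bigl(2|L(v)|-3\bigr)-2e(X).$$
\end{definition}

Thus a vertex with $2$, $3$, $4$ or $5$ colors contributes $1$, $3$, $5$ or $7$, respectively.
For all $X,Y\subseteq V(G)$ we have
\begin{equation}\label{submod}
\rho(X\cup Y)+\rho(X\cap Y)=\rho(X)+\rho(Y)-2e(X\setminus Y,Y\setminus X).
\end{equation}
Passing to a subgraph of a canvas, and removing colors from the lists of outer vertices of that
subgraph, gives a canvas again. We call $X$ \emph{anchored} if every component of $G[X]$ contains
an outer vertex of $G$. In that case every vertex of $G\setminus X$ with a neighbor in $X$ is
outer in $G\setminus X$.

We can now state the theorem from which our upper bounds follow.

\begin{theorem}\label{Potential}
If $(G,L)$ is a canvas and $\rho(X)\ge-2$ for every $X\subseteq V(G)$, then $G$ has an
$L$-coloring.
\end{theorem}

\section{Proof of Theorem~\ref{Potential}}\label{sec:proof}

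Let $(G,L)$ be a counterexample with the fewest vertices, and let $V:=V(G)$. In this section
$\rho$ always denotes the potential of $(G,L)$. By minimality,
\begin{itemize}
\item[(M)] every uncolorable canvas with fewer than $|V|$ vertices has a set of potential at most
$-3$.
\end{itemize}
In particular, every proper induced subgraph of $G$ is $L$-colorable. Hence $G$ is connected and
$\deg(v)\ge|L(v)|$ for every $v\in V$. Moreover, by Lemma~\ref{Short}, no cycle of length at most
four has a vertex inside it.

\subsection{Proper Subsets}

Given an $L$-coloring $\phi$ of $G[X]$ and a vertex $v\notin X$, let
$L_\phi(v):=L(v)\setminus\phi(N(v)\cap X)$. We say that $v$ is \emph{spared} if
$|L_\phi(v)|>|L(v)|-|N(v)\cap X|$.

\begin{claim}\label{Precolor}
Let $X$ be a nonempty anchored set, let $\phi$ be an $L$-coloring of $G[X]$, and let
$U\subseteq V\setminus X$ be such that $G[U]$ is not $L_\phi$-colorable. Then there is
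$Y\subseteq U$ with $\rho(X\cup Y)\le\rho(X)-3-2t$, where $t$ is the number of spared vertices
in $Y$.
\end{claim}

\begin{proof}
By (M) the canvas $(G[U],L_\phi)$ has a set $Y$ of potential at most $-3$. That potential is at
least $\rho(Y)-2e(X,Y)+2t=\rho(X\cup Y)-\rho(X)+2t$.
\end{proof}

\begin{claim}\label{Gap}
Every nonempty proper subset $X$ of $V$ has $\rho(X)\ge1$.
\end{claim}

\begin{proof}
The potential is additive over the components of $G[X]$, so we may assume that $G[X]$ is
connected. If $X$ has no outer vertex, then $\rho(X)=7|X|-2e(X)\ge|X|$ by planarity. Otherwise
$X$ is anchored. Color $G[X]$ and apply Claim~\ref{Precolor} with $U=V\setminus X$ to obtain
$-2\le\rho(X\cup Y)\le\rho(X)-3$.
\end{proof}

No list is empty, since a vertex with an empty list has potential $-3$. Thus $|V|\ge2$, and
Claim~\ref{Gap} shows that every list has at least two colors. So $G$ has minimum degree at
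least two, and $|V|\ge3$. We call a vertex \emph{small} if its list has exactly two colors.

\begin{claim}\label{Lists}
The following statements hold.
\begin{enumerate}
\item[{\rm(1)}] No two small vertices are adjacent.
\item[{\rm(2)}] If $v$ is adjacent to a small vertex $u$, then $L(u)\subseteq L(v)$.
\item[{\rm(3)}] If $v$ is adjacent to distinct small vertices $u,u'$, then
$L(u)\cap L(u')=\emptyset$, and hence $|L(v)|\ge4$.
\item[{\rm(4)}] If $|L(v)|\le3$ and $v$ has a neighbor $x$ with $\deg(x)=|L(x)|$, then
$L(v)\subseteq L(x)$.
\end{enumerate}
\end{claim}

\begin{proof}
Two adjacent small vertices form a set of potential zero, so (1) follows from Claim~\ref{Gap}.

If (2) fails, let $X=\{u\}$ and give $u$ a color not in $L(v)$. If the lists in (3) intersect,
let $X=\{u,u'\}$ and give both vertices the same color. In either case $\rho(X)\le2$ and $v$ is
spared. Claim~\ref{Precolor} with $U=V\setminus X$ gives a set $Y$ with
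$\rho(X\cup Y)\le-1-2t$. By Claim~\ref{Gap} we have $X\cup Y=V$. Thus $t\ge1$ and
$\rho(V)\le-3$, a contradiction.

If (4) fails, let $X=\{v\}$ and give $v$ a color not in $L(x)$. This coloring does not extend to
$G\setminus x$, because $x$ could then be colored last. Claim~\ref{Precolor} with
$U=V\setminus\{v,x\}$ gives a set of potential at most zero that contains $v$ but not $x$,
contrary to Claim~\ref{Gap}.
\end{proof}

\begin{claim}\label{TwoConn}
The graph $G$ is $2$-connected.
\end{claim}

\begin{proof}
Suppose that $G=G_1\cup G_2$, where $V(G_1)\cap V(G_2)=\{x\}$ and both $G_i$ have at least two
vertices. If $x$ is internal, then the outer vertices induce a connected subgraph of
$G\setminus x$, so we may assume that none of them is in $G_2$. Every $L$-coloring of $G_1$ then
extends to $G_2$ by Theorem~\ref{Thom}, applied to a drawing of $G_2$ in which $x$ is outer. This
is a contradiction, so $x$ is outer.

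Let $A_i$ be the set of colors in $L(x)$ that $x$ receives in no $L$-coloring of $G_i$. Then
$L(x)=A_1\cup A_2$. Apply (M) to $G_i$ with the list of $x$ replaced by $A_i$, and let $Y_i$ be
the resulting set. We have $x\in Y_i$, as otherwise $\rho(Y_i)\le-3$. Since
$2|L(x)|-3\le(2|A_1|-3)+(2|A_2|-3)+3$, it follows that $\rho(Y_1\cup Y_2)\le-3$, a contradiction.
\end{proof}

Let $D$ be the outer cycle of $G$. The next claim lets us restrict the color of one outer vertex
when we color a proper subgraph.

\begin{claim}\label{Avoid}
Let $Z\subseteq V$ with $|Z|\ge2$, let $q\in V(D)\setminus Z$, and let $R$ be a set of colors.
Suppose that $|R|\le1$, or that $R=L(u)$ for a small vertex $u\in Z$ adjacent to $q$. Then
$G\setminus Z$ has an $L$-coloring $\phi$ with $\phi(q)\notin R$.
\end{claim}

\begin{proof}
Otherwise, remove $R$ from the list of $q$ and apply (M) to $G\setminus Z$. We obtain a set
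$Y\subseteq V\setminus Z$ with $q\in Y$ and $\rho(Y)\le2|R|-3$. If $|R|\le1$, this contradicts
Claim~\ref{Gap}. In the other case $\rho(Y\cup\{u\})\le1+1-2=0$, and $Y\cup\{u\}\ne V$ because
$|Z|\ge2$. This again contradicts Claim~\ref{Gap}.
\end{proof}

\subsection{Ears and Fans}

\begin{definition}
An \emph{ear} is a vertex of degree two. A \emph{fan} is a subpath of $D$ with at least three
vertices, all of which are adjacent to one internal vertex, called its \emph{hub}.
\end{definition}

An ear is small, and so it lies on $D$ together with its two neighbors. Since no triangle has a
vertex inside it, each vertex of a fan other than its ends has degree three, and hence has two or
three colors.

\begin{claim}\label{Ears}
The following statements hold.
\begin{enumerate}
\item[{\rm(1)}] Every neighbor $m$ of an ear satisfies $\deg(m)>|L(m)|\ge4$.
\item[{\rm(2)}] No vertex $m$ of degree five lies in two triangles $mup$ and $mu'q$ that meet
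only in $m$, where $u$ and $u'$ are ears.
\end{enumerate}
\end{claim}

\begin{proof}
Let $u$ be an ear with neighbors $m$ and $p$. If $|L(m)|\le3$, then $L(m)\subseteq L(u)$ by
Claim~\ref{Lists}(4), contrary to Claim~\ref{Lists}(1). Suppose that $\deg(m)=|L(m)|$. By
Claim~\ref{Avoid} we can color $G\setminus\{u,m\}$ so that the color of $p$ is not in $L(u)$. We
can then color $m$, and after that $u$, a contradiction. This proves (1).

Suppose that (2) fails, and let $z$ be the fifth neighbor of $m$. By Claim~\ref{Avoid} there is
an $L$-coloring $\phi$ of $G\setminus\{u,m,u'\}$ with $\phi(p)\notin L(u)$. By Claim~\ref{Lists},
$L(u)$ and $L(u')$ are disjoint subsets of $L(m)$. If $\phi(q)\in L(u')$, color $m$ from
$L(u)\setminus\{\phi(z)\}$. Otherwise color it from $L(m)\setminus\{\phi(p),\phi(q),\phi(z)\}$.
In both cases the coloring is proper, and each of $u,u'$ has a neighbor whose color is not in its
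list. So the coloring extends to $G$, a contradiction.
\end{proof}

\begin{claim}\label{ThreeFan}
If $pxq$ is a fan and $|L(x)|=3$, then $|L(p)|\ge4$ or $|L(q)|\ge4$.
\end{claim}

\begin{proof}
Suppose not, and let $z$ be the hub. By Claim~\ref{Lists}(3) and (4), the vertices $p,q$ are not
both small and their lists are contained in $L(x)$. So we may assume that
$L(q)\subseteq L(p)=L(x)$. The vertices $p,q$ are not adjacent, for otherwise $z$ would be inside
the triangle $pxq$.

Delete the edge $xz$, contract the path $pxq$ to a vertex $y$ with list $L(q)$, and keep one edge
from each parallel class. The result is a canvas. It is uncolorable, since otherwise we could
give both $p$ and $q$ the color of $y$ and then color $x$. Let $Y$ be a set given by (M);
necessarily $y\in Y$. Put $X:=(Y\setminus\{y\})\cup\{p,x,q\}$. Compared with $Y$, this set has two
more vertices with three colors each, and it spans the additional edges $px$ and $xq$. Thus
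$\rho(X)\le-3+6-4=-1$, and $X=V$ by Claim~\ref{Gap}. But then $X$ also spans $xz$, and so
$\rho(X)\le-3$, a contradiction.
\end{proof}

\begin{claim}\label{LongFan}
Every fan has exactly three vertices.
\end{claim}

\begin{proof}
Suppose that $pabq$ is a fan with hub $z$, and let $G':=G\setminus\{a,b\}$.

Assume first that $|L(a)|=|L(b)|=3$. Then $L(a)=L(b)$ by Claim~\ref{Lists}(4), and so every
$L$-coloring of $G'$ in which $p$ and $q$ have different colors extends to $G$. Add the edge $pq$
to $G'$ if it is absent, drawing it along $pabq$. This gives an uncolorable canvas, and (M)
yields $Y\subseteq V(G')$ with $\rho(Y)\le-1$, contrary to Claim~\ref{Gap}.

By Claim~\ref{Lists} and symmetry we may therefore assume that $L(a)=\{1,2\}$ and
$L(b)=\{1,2,3\}$. For $Y\subseteq V(G')$ we have
\begin{equation}\label{addab}
\rho(Y\cup\{a,b\})=\rho(Y)+2-2[p\in Y]-2[q\in Y]-4[z\in Y],
\end{equation}
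where a bracket equals $1$ if its condition holds and $0$ otherwise. The vertices $p,q,z$ are
outer in $G'$. We shrink their lists in two ways.

First remove $1,2$ from $L(p)$ and $3$ from $L(q)$. A coloring of $G'$ from these lists would
extend to $G$. Indeed, if $z$ does not have color $3$, give $b$ color $3$ and then color $a$; if
$z$ has color $3$, color $b$ and then $a$ from $\{1,2\}$. So (M) gives $Y_1\subseteq V(G')$ with
$\rho(Y_1)\le-3+4[p\in Y_1]+2[q\in Y_1]$. By~\eqref{addab}, the set $X_1:=Y_1\cup\{a,b\}$
satisfies $\rho(X_1)\le1-4[z\in Y_1]$. Hence $z\notin X_1$ and $\rho(X_1)\le1$.

Next, starting again from $L$, remove $1,2,3$ from $L(z)$. A coloring of $G'$ from these lists
would extend to $a$ and then to $b$. So (M) gives $Y_2\subseteq V(G')$ with $z\in Y_2$ and
$\rho(Y_2)\le3$. By~\eqref{addab}, the set $X_2:=Y_2\cup\{a,b\}$ satisfies
$\rho(X_2)\le1-2[p\in Y_2]-2[q\in Y_2]$. It cannot contain both $p$ and $q$, because
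$\rho(X_2)\ge-2$, and it cannot contain exactly one of them by Claim~\ref{Gap}. Hence
$p,q\notin X_2$ and $\rho(X_2)\le1$.

Now $\rho(X_1\cap X_2)\ge1$ by Claim~\ref{Gap}, so~\eqref{submod} gives
$$\rho(X_1\cup X_2)\le1-2[p\in X_1]-2[q\in X_1],$$
where we counted the edges $zp$ and $zq$. As before, it follows that $p,q\notin X_1$. But then
$\rho(Y_1)\le-3$, a contradiction.
\end{proof}

\subsection{Arches}

Fix an edge $e_0$ of $D$ and let $Q$ be the path $D\setminus e_0$. For $p,q\in V(D)$, let
$Q[p,q]$ be the subpath of $Q$ with ends $p$ and $q$, and let $Q(p,q)$ be the set of its vertices
other than $p$ and $q$.

\begin{definition}
An \emph{arch} is a path $P$ with distinct ends $p,q\in V(D)$ such that either $P$ is an edge not
in $Q$, or $P=pzq$ for an internal vertex $z$ with no neighbor in $Q(p,q)$. We write $\Delta(P)$
for the closed disk bounded by the cycle $P\cup Q[p,q]$. The arch is \emph{short} if
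$|Q(p,q)|\le1$, and \emph{long} otherwise.
\end{definition}

Every edge incident with a vertex of $Q(p,q)$ lies in $\Delta(P)$. If $P$ is short, then the
boundary of $\Delta(P)$ has length at most four, so there is no vertex inside it, and the vertex
of $Q(p,q)$, if there is one, is an ear.

The edge $e_0$ is a long arch, for otherwise $G$ would be a triangle, contrary to
Claim~\ref{Ears}(1). For the rest of the proof let $P$ be a long arch such that
$\Delta:=\Delta(P)$ is minimal under inclusion, and let $p,q$ be its ends. Then every other arch
that lies in $\Delta$ and has both ends on $Q[p,q]$ is short. Let $W$ be the set of vertices in
the interior of $\Delta$, and let $Z:=W\cup Q(p,q)$. Note that $|Z|\ge2$ and that every vertex of
$W$ is internal.

\begin{claim}\label{Under}
The following statements hold.
\begin{enumerate}
\item[{\rm(1)}] If an edge not in $Q$ joins a vertex of $Q(p,q)$ to a vertex not in $W$, then its
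ends are the two neighbors of an ear in $Q(p,q)$.
\item[{\rm(2)}] If $w\in W$ has at least three neighbors on $Q[p,q]$, then it has exactly three,
and they are consecutive on $Q$.
\end{enumerate}
\end{claim}

\begin{proof}
An edge as in (1) lies in $\Delta$, and by the definition of an arch both its ends are on
$Q[p,q]$. So it is a short arch, and (1) follows.

Let $m_0,\ldots,m_k$ be the neighbors of $w$ on $Q[p,q]$, in order, where $k\ge2$. Each path
$P_j:=m_{j-1}wm_j$ is a short arch. Thus $m_{j-1}$ and $m_j$ are either consecutive on $Q$ or
separated by a single ear $u_j$. For $0<j<k$, every edge at $m_j$ lies in
$\Delta(P_j)\cup\Delta(P_{j+1})$, so the neighbors of $m_j$ are among
$w,m_{j-1},m_{j+1},u_j,u_{j+1}$. If $u_j$ or $u_{j+1}$ exists, then by Claim~\ref{Ears}(1) all five
of these vertices exist and are adjacent to $m_j$, contrary to Claim~\ref{Ears}(2). Hence
$m_0\ldots m_k$ is a subpath of $Q$. It is a fan, and so $k=2$ by Claim~\ref{LongFan}.
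\end{proof}

Call a vertex of $Q(p,q)$ \emph{hidden} if it is an ear whose neighbors are adjacent, or if it is
the middle vertex of a fan with hub in $W$.

\begin{claim}\label{Hidden}
No two hidden vertices are consecutive on $Q$.
\end{claim}

\begin{proof}
Suppose that $x$ and $x'$ are. Both have degree at most three, so neither is an ear by
Claim~\ref{Ears}(1). The hub of the fan with middle vertex $x$ is adjacent to $x'$, which has only
one internal neighbor. So the two fans have the same hub, and their union contradicts
Claim~\ref{LongFan}.
\end{proof}

\subsection{Coloring the Boundary}

Let $p=y_0,y_1,\ldots,y_s=q$ be the vertices of $Q[p,q]$ that are not hidden, in order, and let
$L_j:=L(y_j)$. Since $P$ is long, Claim~\ref{Hidden} gives $s\ge2$. We call $Q[y_{j-1},y_j]$ the
$j$th \emph{link}. It is either an edge or a path $y_{j-1}x_jy_j$ with $x_j$ hidden; in the latter
case we put $M_j:=L(x_j)$. There are four types of link, and for each we declare certain pairs
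$(a,b)\in L_{j-1}\times L_j$ to be \emph{good}.
\begin{center}
\begin{tabular}{lll}
type & description & $(a,b)$ is good if\\ \hline
edge & no hidden vertex & $a\ne b$\\
ear link & $x_j$ is an ear & $a\ne b$ and $\{a,b\}\ne M_j$\\
$2$-fan & a fan with $|M_j|=2$ & $a=b\in M_j$, or $a,b\notin M_j$\\
$3$-fan & a fan with $|M_j|=3$ & $|\{a,b\}\cap M_j|\le1$
\end{tabular}
\end{center}
By exchanging the names of $p$ and $q$ if necessary, we may assume that
\begin{itemize}
\item[(S)] if the first link is a fan then so is the last, and if the first link is a $3$-fan then
so is the last.
\end{itemize}

Let $\phi$ be an $L$-coloring of $G\setminus Z$. A \emph{continuation} of $\phi$ is a sequence
$c_0,\ldots,c_s$ with $c_j\in L_j$, $c_0=\phi(p)$ and $c_s=\phi(q)$ such that
\begin{itemize}
\item $(c_{j-1},c_j)$ is good for the $j$th link whenever $1\le j<s$, and
\item either $(c_{s-1},c_s)$ is good for the last link, or that link is a fan and
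$M_s\ne\{c_{s-1},c_s\}$.
\end{itemize}

\begin{claim}\label{NoCont}
No $L$-coloring of $G\setminus Z$ has a continuation.
\end{claim}

\begin{proof}
Suppose that $\phi$ has a continuation $c_0,\ldots,c_s$, and give each $y_j$ the color $c_j$. By
Claim~\ref{Under}(1) the coloring is still proper. For each $w\in W$ we define a set $B(w)$ of at
most two colors.

If $w$ is not the hub of a link, then by Claim~\ref{Under}(2) it has at most two neighbors on
$Q[p,q]$, and none of them is hidden. Let $B(w)$ consist of the colors of those neighbors other
than $q$. Otherwise $w$ is the hub of exactly one link, say the $j$th, and has no other neighbors
on $Q[p,q]$. There are three cases.
\begin{enumerate}
\item[(i)] If the link is a $2$-fan and $c_{j-1}=c_j\in M_j$, let $B(w):=M_j$.
\item[(ii)] If $(c_{j-1},c_j)$ is good and (i) does not apply, let $B(w):=\{c_{j-1},c_j\}$.
\item[(iii)] If $(c_{j-1},c_j)$ is not good, then $j=s$. Choose
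$c\in M_s\setminus\{c_{s-1},c_s\}$ and let $B(w):=\{c_{s-1},c\}$.
\end{enumerate}

Let $J$ be the subgraph of $G$ induced by $W\cup(V(P)\setminus\{p\})$. It is drawn in $\Delta$,
so $P\setminus p$ is a vertex or an edge on its outer face. If $B(w)\ne\emptyset$, then $w$ has a
neighbor on $Q[p,q]\setminus q$ and hence is outer in $J$. By Theorem~\ref{Thom}, the coloring of
$P\setminus p$ extends to $J$ so that each $w\in W$ is colored from $L(w)\setminus B(w)$.

All vertices of $G$ except the hidden ones are now properly colored; note that the edges between
$W$ and $q$ belong to $J$. The hidden vertices are pairwise nonadjacent, and each has a color
available. For an ear this is because $\{c_{j-1},c_j\}\ne M_j$. In case (i) we use the color of
$M_j$ other than $c_j$. In case (ii) the set $M_j\setminus\{c_{j-1},c_j\}$ has at least two
colors, and one of them differs from the color of the hub. In case (iii) we use $c$. Thus $G$ is
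$L$-colorable, a contradiction.
\end{proof}

It remains to find a continuation. Given $S_0\subseteq L_0$, define for $j=1,\ldots,s$
$$S_j:=\{b\in L_j:\ (a,b)\text{ is good for the $j$th link for some }a\in S_{j-1}\}.$$
We say that $S_0$ is \emph{suitable} if $|S_0|\ge2$, or if $S_0=\{a\}$ and either the first link
is not a fan or $a\notin M_1$. A link is \emph{thin} if it is an ear link or a $2$-fan, that is,
if it has a small hidden vertex.

\begin{claim}\label{Propagate}
If $S_0$ is suitable, then for each $j=1,\ldots,s$ one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $|S_j|\ge2$;
\item[{\rm(b)}] $|S_j|=1$ and $y_j$ is small;
\item[{\rm(c)}] the $j$th link is thin, $|L_j|=3$, and $S_j=L_j\setminus M_j$.
\end{enumerate}
In particular, $S_j\ne\emptyset$. If $j<s$ and the $(j+1)$st link is thin, then {\rm(a)} holds.
\end{claim}

\begin{proof}
For each $j$ the last assertion follows from the first, because Claim~\ref{Lists}(1) rules out
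(b) and Claim~\ref{Lists}(3) rules out (c). We prove the first assertion by induction on $j$. By
suitability or by induction, $S_{j-1}\ne\emptyset$.

If the $j$th link is an edge, then $|S_j|\ge|L_j|-1$, and (a) or (b) holds.

Suppose that it is thin. By Claim~\ref{Lists}, $M_j$ is a proper subset of $L_j$, so it suffices
to show that $S_j$ contains $M_j$ or $L_j\setminus M_j$. For an ear link, take $a\in S_{j-1}$. If
$a\notin M_j$, then $M_j\subseteq S_j$, and otherwise $L_j\setminus M_j\subseteq S_j$. For a
$2$-fan, $S_{j-1}$ is not a one-element subset of $M_j$, by suitability if $j=1$ and by induction
if $j\ge2$. So either $S_{j-1}=M_j$, which gives $M_j\subseteq S_j$, or
$S_{j-1}\not\subseteq M_j$, which gives $L_j\setminus M_j\subseteq S_j$.

Finally, suppose that the link is a $3$-fan. If $S_{j-1}\not\subseteq M_j$, then $S_j=L_j$. So
assume that $S_{j-1}\subseteq M_j$. Then $L_j\setminus S_j\subseteq M_j\setminus S_{j-1}$, and
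hence
$$|S_j|\ge|L_j|-3+|S_{j-1}|.$$
If $|S_{j-1}|\ge2$, then (a) or (b) holds. If $|S_{j-1}|=1$, then $j\ge2$ by suitability, and
$|L_{j-1}|\le3$ by induction. Claim~\ref{ThreeFan} now gives $|L_j|\ge4$, and (a) holds.
\end{proof}

\begin{claim}\label{Cont}
Some $L$-coloring of $G\setminus Z$ has a continuation.
\end{claim}

\begin{proof}
We need an $L$-coloring $\phi$ of $G\setminus Z$ such that, with $S_0=\{\phi(p)\}$ and
$c_s=\phi(q)$, some $c_{s-1}\in S_{s-1}$ satisfies the second condition in the definition of a
continuation.

Suppose first that the last link is a $3$-fan. Then any $c_{s-1}\in S_{s-1}$ will do. Let $R$ be
the set of colors $a\in L_0$ for which $S_0=\{a\}$ leads to $S_{s-1}=\emptyset$. Then $S_0=R$ also
leads to $S_{s-1}=\emptyset$, so $|R|\le1$ by Claim~\ref{Propagate}. By Claim~\ref{Avoid} we can
choose $\phi$ with $\phi(p)\notin R$, as required.

Suppose next that the last link is a $2$-fan. By (S) the first link is not a $3$-fan. If it is a
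$2$-fan, use Claim~\ref{Avoid} to choose $\phi$ with $\phi(p)\notin M_1$; otherwise choose $\phi$
arbitrarily. Then $S_0=\{\phi(p)\}$ is suitable, and $|S_{s-1}|\ge2$ by Claim~\ref{Propagate}. So
some $c_{s-1}\in S_{s-1}$ satisfies $\{c_{s-1},c_s\}\ne M_s$.

We may thus assume that the last link is not a fan. By (S) neither is the first, so
$S_0=\{\phi(p)\}$ is suitable for every $\phi$. If the last link is an ear link, let $R:=M_s$. If
it is an edge, let
$$R:=\begin{cases}
L_{s-1}&\text{if $y_{s-1}$ is small,}\\
L_{s-1}\setminus M_{s-1}&\text{if the $(s-1)$st link is thin and $|L_{s-1}|=3$,}\\
\emptyset&\text{otherwise.}
\end{cases}$$
In every case $R$ has at most one element or is the list of a small neighbor of $q$ in $Z$. By
Claim~\ref{Avoid} we can choose $\phi$ with $\phi(q)\notin R$. By Claim~\ref{Propagate}, either
$|S_{s-1}|\ge2$ or $S_{s-1}$ is a nonempty subset of $R$. Hence there is $c_{s-1}\in S_{s-1}$
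different from $\phi(q)$, and the pair $(c_{s-1},\phi(q))$ is good.
\end{proof}

Claims~\ref{NoCont} and~\ref{Cont} contradict each other, and Theorem~\ref{Potential} is proved.

\section{Consequences of Theorem~\ref{Potential}}\label{sec:conseq}

Following Postle~\cite{Pos}, we call an induced subgraph $J$ of $G$ \emph{deletable} if $J$ is
$L$-colorable whenever $|L(v)|\ge5-|N(v)\setminus V(J)|$ for all $v\in V(J)$. We allow $J$ to have
no vertices. If $J$ is deletable and $L$ is a $5$-list-assignment for $G$, then every
$L$-coloring of $G\setminus V(J)$ extends to $G$.

\begin{theorem}\label{Core}
Let $T$ be a nonempty set of vertices that induces a connected subgraph of a plane graph $G$. Then
there is $X\subseteq V(G)\setminus T$ such that $G\setminus(T\cup X)$ is deletable and either
$X=\emptyset$ or
$$2\bigl(e(X)+e(X,T)\bigr)\ge7|X|+3.$$
\end{theorem}

\begin{proof}
For $X\subseteq V(G)\setminus T$ let $\sigma(X):=7|X|-2e(X)-2e(X,T)$. If $\sigma$ is never less
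than $-2$, let $X:=\emptyset$. Otherwise let $X$ minimize $\sigma$, so that $\sigma(X)\le-3$. Let
$J:=G\setminus(T\cup X)$. In both cases
\begin{equation}\label{increment}
\sigma(X\cup Y)-\sigma(X)\ge-2\qquad\text{for every }Y\subseteq V(J).
\end{equation}
The graph $G[T\cup X]$ is connected. Indeed, the vertex set $K$ of a component disjoint from $T$
would have $\sigma(K)>0$ by planarity, and then $\sigma(X\setminus K)<\sigma(X)$. Thus $T\cup X$
lies in one face of $J$, and we may redraw $J$ so that this face is the outer one.

For $v\in V(J)$ let $d(v)$ be the number of neighbors of $v$ in $T\cup X$. Taking $Y=\{v\}$
in~\eqref{increment} gives $d(v)\le4$. If $|L(v)|=5-d(v)$ for all $v\in V(J)$, then $(J,L)$ is a
canvas, and the potential of $Y$ is the left-hand side of~\eqref{increment}. So $J$ is
$L$-colorable by Theorem~\ref{Potential}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
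Apply Theorem~\ref{Core} with $T=V(C)$ and let $H:=G[T\cup X]$. Since $H$ has outer cycle $C$,
Euler's formula gives $e(X)+e(X,T)\le3|X|+|C|-3$. Therefore
\begin{equation}\label{size}
X=\emptyset\quad\text{or}\quad|X|\le2|C|-9.
\end{equation}
As $|C|\ge5$, we have $|V(H)|\le3|C|-9$ in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Minimal}]
Let $H$ be a minimal such subgraph, and apply Theorem~\ref{Main} to $H$ to obtain
$H'\subseteq H$. An $L$-coloring of $C$ that extends to $H'$ extends to $H$, and hence to $G$. By
minimality $H'=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Density}]
Apply Theorem~\ref{Core} with $T=V(C)$. Every $L$-coloring of $G[T\cup X]$ extends to $G$, so
$X=V(G)\setminus T$ by criticality. The theorem follows, because
$|E(G)\setminus E(C)|\ge e(X)+e(X,T)$.
\end{proof}

By \cite[Lemmas~2.5 and~3.3]{PT}, a graph as in Theorem~\ref{Density} is $2$-connected and
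satisfies $|E(G)\setminus E(C)|-3v=|C|-3-\sum_f(|f|-3)$, where $f$ runs over the bounded faces and
$|f|$ is the length of $f$. So Theorem~\ref{Density} can be written as
$$\frac v2+\sum_f(|f|-3)\le|C|-\frac92 .$$
In \cite[Theorem~6.1]{PT} the first term is $v/18$ and the right-hand side is $|C|-4$.

We finish this section with the isoperimetric inequality used in~\cite{PTHyp}. A graph is
\emph{$L$-critical} if it has no $L$-coloring but each of its proper subgraphs has one.

\begin{corollary}\label{Cheeger}
Let $G$ be embedded in a surface and $L$-critical for a $5$-list-assignment $L$. Suppose that a
closed curve bounds an open disk $\Delta$ and meets $G$ only in vertices, $k$ times in total. If
$\Delta$ contains a vertex of $G$, then it contains at most $2k-9$ vertices of $G$.
\end{corollary}

\begin{proof}
Cut along the curve, making a separate copy of a vertex for each visit. Keep the vertices in
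$\Delta$ and the edges incident with them, and draw an outer cycle $C$ of length $\max\{k,3\}$
through the $k$ copies. Apply Theorem~\ref{Core} to this plane graph with $T=V(C)$. The vertices
in $\Delta$ that are not in $X$ induce a deletable subgraph. Their degrees have not changed, so
it is also deletable in $G$, and by criticality it has no vertices. The corollary now follows
from~\eqref{size}, whose derivation did not use $|C|\ge5$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove Theorem~\ref{Lower}. We use the standard fact that a connected graph is
colorable if every list is at least as large as the degree of its vertex and some list is larger;
one colors greedily toward the vertex with the larger list.

For $m\ge2$ let $\Gamma_m$ consist of a path $x_1\ldots x_m$ and \emph{tips} $u_1,\ldots,u_{m-1}$,
where $u_i$ is adjacent to $x_i$ and $x_{i+1}$. Take disjoint two-element sets
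$A_1,\ldots,A_{m-1}$ of colors, let $A_0=A_m=\emptyset$, and put $A(u_i):=A_i$ and
$A(x_i):=A_{i-1}\cup A_i$. This is one of the classical obstructions of Erd\H os, Rubin and
Taylor~\cite{ERT}. In an $A$-coloring, the color of $x_i$ would lie in $A_i$ for every $i$ by
induction, which is impossible for $i=m$. On the other hand $|A(v)|=\deg(v)$ for all $v$, so
every proper subgraph of $\Gamma_m$ is $A$-colorable.

Let $F_m$ be the plane graph obtained by surrounding $\Gamma_m$ with a cycle
$w_0w_1\ldots w_{2m+1}$, joining each $x_i$ to $w_{2i}$, joining each $u_i$ to
$w_{2i},w_{2i+1},w_{2i+2}$, and adding the edges $x_1w_0$, $x_1w_1$, $x_mw_{2m+1}$ and $x_mw_0$.
Every vertex of $\Gamma_m$ has degree five in $F_m$, and the cycle $w_0x_1\ldots x_m$ bounds a
face.

\begin{proof}[Proof of Theorem~\ref{Lower}(1)]
Let $G=F_m$, and let $\pi$ give the vertices of its outer cycle $C$ distinct new colors. For
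$v\in V(\Gamma_m)$ let $L(v):=A(v)\cup\pi(N(v)\cap V(C))$, and give each $v\in V(C)$ a list of five
colors containing $\pi(v)$. Then $\pi$ does not extend to $G$. It does extend to every proper
subgraph $G'\supseteq C$, because each component of $G'\setminus V(C)$ has a vertex of degree at
most four in $G'$. So $G$ is $C$-critical. It has $v=2m-1$ vertices and $7m-2=(7v+3)/2$ edges
inside $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}(2)]
Let $G_0=C_0$ be a triangle. Given $G_{j-1}$ with outer cycle $C_{j-1}=x_1\ldots x_m$, add tips and
a new outer cycle $C_j$ exactly as in $F_m$, and call the resulting plane graph $G_j$. Let the
\emph{layer} $Y_j$ consist of $V(C_{j-1})$ and the new tips. It induces $\Gamma_m$ together with
the edge $x_1x_m$. By induction,
$$|C_k|=5\cdot2^k-2\qquad\text{and}\qquad|V(G_k)|=3|C_k|-6-5k\ge3|C_k|-5\log_2|C_k|.$$

Let $G=G_k$ and $C=C_k$. Let $\pi$ give distinct colors to the vertices of $C_k$, and extend it
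from $C_j$ to $C_{j-1}$ by $\pi(x_i):=\pi(w_{2i})$. Thus $\pi$ is injective on each $C_j$. Equip
each layer with the lists $A$ above, using new colors for each layer, and give each vertex of
$C_k$ a set $A(v)$ of four new colors. We call the colors of $A(v)$ \emph{private}. Define
$$L(v):=\begin{cases}
A(v)\cup\pi(N(v)\cap V(C_j))&\text{if }v\in Y_j,\\
A(v)\cup\{\pi(v)\}&\text{if }v\in V(C_k).
\end{cases}$$
Every list has five colors. A layer cannot be colored with private colors, but it can once any
one vertex is omitted. The edge $x_1x_m$ causes no conflict, because $m\ge3$ and so
$A(x_1)\cap A(x_m)=\emptyset$.

Let $C\subseteq H\subseteq G$ with $V(H)\ne V(G)$. It suffices to find an $L$-coloring of $H$ that
does not extend to $G$. Let $j$ be largest such that some $v\in Y_j$ is not in $H$; then
$V(C_j)\subseteq V(H)$. Color $C_j$ by $\pi$. In each layer $Y_i$ with $i\notin\{j,j+1\}$, give one
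tip a color of its list that is not private. These tips are not adjacent to each other or to
$C_j$. Every layer now has a vertex that is already colored or equal to $v$, so the rest of
$G\setminus v$ can be colored with private colors. The restriction of this coloring to $H$ does
not extend to $G$, because it leaves only private colors for $Y_j$.
\end{proof}

The last example is a chain of diamonds, of the kind that underlies the harmonicas of Postle and
Thomas~\cite{PT3}.

\begin{proof}[Proof of Theorem~\ref{Lower}(3)]
Let $k\ge1$ and let $C$ be the cycle $x_0p_0p_1\ldots p_kx_{k+1}q_k\ldots q_1q_0$. For
$i=1,\ldots,k$ draw a triangle $a_ib_ix_i$ inside $C$, and join $a_i$ to $x_{i-1},p_{i-1},p_i$,
join $b_i$ to $x_{i-1},q_{i-1},q_i$, and join $x_i$ to $p_i,q_i$. Finally add the edge
$x_kx_{k+1}$. The resulting plane graph $G$ has $|C|=2k+4$ and $|V(G)|=5k+4=\frac52|C|-6$.

Let $\phi$ give $x_0$ and $x_{k+1}$ the color $1$, and the other vertices of $C$ distinct colors
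outside $\{1,2,3\}$. The list of an internal vertex consists of $1,2,3$ and the colors of its two
neighbors among the $p_j$ and $q_j$. Each $v\in V(C)$ gets five colors including $\phi(v)$. An
extension of $\phi$ to $G$ would give $x_1,\ldots,x_k$ the color $1$, one after another, so there
is none.

If one of $a_i,b_i,x_i$ is deleted, then $\phi$ does extend. Give the remaining vertices $x_j$
color $1$ for $j<i$ and color $2$ for $i\le j\le k$, and color the remaining $a_j$ and $b_j$ from
$\{1,2,3\}$. Hence every subgraph $H$ as in (3) contains all the vertices of $G$.
\end{proof}

\end{document}
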